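\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathsf T}

\begin{document}

\title[A short proof of antisymmetry]{Random walks in reversible dynamic environments: a short proof of antisymmetry and its range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avena, Blondel and Faggionato found that a class of perturbed random walks in reversible dynamic environments has a velocity which is odd in the perturbative parameter $\e$. We deduce this from a one-line identity between transition matrices. The argument shows that, at each fixed time, changing the sign of $\e$ reflects the annealed law of the walker. It works in every dimension, for jumps of any finite range, and needs neither a spectral gap nor a small $\e$. We take the unperturbed rates independent of the environment, as is automatic for nearest-neighbour walks in the class. This condition is missing from the original statement, which we show to be false without it.
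\end{abstract}

\maketitle

\section{Introduction}
In \cite{ABF16}, Avena, Blondel and Faggionato considered a driftless random walk on $\bbZ^d$, perturbed by a local drift that depends on a reversible particle system. For perturbations smaller than the spectral gap of the particle system, their Theorem 3.1 asserts\footnote{Statements and numbering refer to the arXiv version of \cite{ABF16}.} that the asymptotic velocity satisfies
\begin{equation}\label{anti}
v(-\e)=-v(\e).
\end{equation}
Their proof is written for a one-dimensional nearest-neighbour example, the $\e$--RW. It starts from the Dyson--Phillips series for $v(\e)$ obtained in \cite{ABF18}, expresses each term through space-time correlations of the environment, and shows that every second term vanishes.

Blondel \cite{B} later gave a simpler, non-perturbative proof for the $\e$--RW. She couples a discrete-time walk with a walk of opposite parameter running backwards in time, shows that the two cannot cross, and concludes by contradiction from the weak law of large numbers. A Poisson clock then carries the result to continuous time. The non-crossing property ties this proof to nearest-neighbour jumps on $\bbZ$. The non-perturbative statement for higher dimensions and longer jumps is posed in \cite{B} as an open problem.

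The purpose of this note is to prove \eqref{anti} with no expansion and no coupling. The setting is recalled in Section \ref{s:prelim}. In Section \ref{s:main} we state that $X^{(-\e)}_t$ and $-X^{(\e)}_t$ have the same law for each $t$ (cf.\ Theorem \ref{main}). The reason is the following. One step of the two walks is governed by matrices proportional to $R\pm BD$, where $R$ is a symmetric convolution, $D$ is an antisymmetric convolution, and the diagonal matrix $B$ carries the environment. Hence
\[
D(R+BD)=(R-BD)^{\T}D .
\]
We apply this identity at each step, average over the environment, and cancel $D$. This is the whole proof (see Section \ref{p:main}). Dimension and range play no role in it, so it also answers the question in \cite{B} for the walks considered here (cf.\ Corollary \ref{nonpert}).

We then turn to the one point where our hypotheses differ from those printed in \cite{ABF16}: we require that the \emph{unperturbed} rates do not depend on the environment. For nearest-neighbour unperturbed jumps, in any dimension, this follows from the hypotheses of \cite{ABF16} (cf.\ Remark \ref{nn}). It also enters the original argument, since \cite[Lemma 5.1]{ABF16} moves translations through the unperturbed semigroup. In Section \ref{s:sharp} we show that it cannot be dropped. A walk of range two satisfies all the printed hypotheses and has $v(\e)$ and $v(-\e)$ both negative (cf.\ Proposition \ref{counter}). Moreover, under mild non-degeneracy conditions, \emph{every} environment-dependent choice of unperturbed rates violates \eqref{anti} for some perturbation in the class (cf.\ Proposition \ref{necessary}).

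Let us indicate what we take from earlier work. The Poisson clock, and the idea of comparing the walk with the opposite walk in the time-reversed environment, appear in \cite{B}. For nearest-neighbour chains on $\bbZ$, intertwining by a difference operator is the algebraic form of Siegmund's duality \cite{S}, and so a counterpart of the non-crossing property. Our observation is that the algebraic form survives when there is no ordering of paths. Finally, related time-reversal symmetries of the mean current are known in physics for one-dimensional Brownian ratchets \cite{R,CR}.

\section{Preliminaries}\label{s:prelim}
\subsection{Definitions}
The environment is a Feller process $(\xi_t)_{t\ge0}$ on $\Omega=\{0,1\}^{\bbZ^d}$. Translations act by $\tau_x\xi(y)=\xi(x+y)$. A function on $\Omega$ is \emph{local} if it depends on finitely many coordinates. Assumptions \ref{a1}--\ref{a3} below are those of \cite{ABF16}.

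\begin{assumption}\label{a1} The environment satisfies:
\begin{itemize}
\item[(i)] it is reversible for a translation invariant probability measure $\mu$;
\item[(ii)] its generator $L_{\rm env}$ in $L^2(\mu)$ has spectral gap at least $\gamma>0$;
\item[(iii)] its semigroup in $L^2(\mu)$ commutes with translations.
\end{itemize}
\end{assumption}

The walk $X^{(\e)}$ starts at $0$ and, at time $t$, jumps from $x$ to $x+y$ at rate $r_\e(y,\tau_x\xi_t)$. We write $\bbP$ and $\bbE$ for the annealed law and expectation, with $\xi_0$ distributed as $\mu$. The scalar product and norm of $L^2(\mu)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

\begin{assumption}\label{a2}
We have $r_\e=r+\hat r_\e$, where $r(y,\cdot)\geq0$ and $\hat r_\e(y,\cdot)$ are local functions that vanish for all but finitely many $y$, and
\begin{equation}\label{db}
r(y,\eta)=r(-y,\tau_y\eta).
\end{equation}
\end{assumption}

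All rates are zero at $y=0$, and we only consider $\e$ for which both walks are defined, i.e.\ $r_{\pm\e}\ge0$. The $\e$--RW is the case $d=1$, $r(\pm1,\eta)=1/2$, $\hat r_\e(\pm1,\eta)=\pm\e(2\eta(0)-1)$.

\subsection{Environment seen by the walker}
Set
\[
Jf=\sum_y r(y,\cdot)\,(f\circ\tau_y-f),\qquad
\hat L_\e f=\sum_y \hat r_\e(y,\cdot)\,(f\circ\tau_y-f).
\]
As in \cite{ABF16,ABF18}, it is part of the setting that $\tau_{X^{(\e)}_t}\xi_t$ is the Feller process obtained by adding the bounded operator $J+\hat L_\e$ to the generator of the environment. We call $S_\e(t)$ its semigroup and put $L_\e=L_{\rm env}+J+\hat L_\e$. The local drift is $j^{(\e)}=\sum_y y\,r_\e(y,\cdot)$.

The next lemma only serves to define the velocity. It follows from \cite[Theorem 1]{ABF18}; see also \cite{KO}. Appendix \ref{app} contains a direct proof, so that we rely on no series expansion, even implicitly.

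\begin{Lemma}\label{velocity}
Let Assumptions \ref{a1} and \ref{a2} hold, with $\|\hat L_\e\|<\gamma$. Then $S_\e$ has exactly one invariant probability measure $\mu_\e\ll\mu$. Its density is in $L^2(\mu)$, and the velocity $v(\e):=\mu_\e(j^{(\e)})$ satisfies
\begin{equation}\label{mean}
v(\e)=\lim_{t\to\infty}\tfrac1t\,\bbE\big[X^{(\e)}_t\big].
\end{equation}
\end{Lemma}

\section{Antisymmetry in law and for the velocity}\label{s:main}

The class of walks is singled out by the following two assumptions.

\begin{assumption}\label{a3} The rates satisfy:
\begin{itemize}
\item[(i)] $\sum_y y\,r(y,\cdot)\equiv0$;
\item[(ii)] $\hat r_{-\e}=-\hat r_\e$;
\item[(iii)] $\hat r_\e(y,\eta)=\alpha(y)\bar r_\e(\eta)$, where $\alpha(-y)=-\alpha(y)$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{a4}
The unperturbed rates $r(y,\eta)=r(y)$ do not depend on $\eta$.
\end{assumption}

\begin{remark}[{\bf Nearest-neighbour jumps}]\label{nn}
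If $r(y,\cdot)\equiv0$ for $y\notin\{\pm e_1,\dots,\pm e_d\}$, Assumption \ref{a4} is redundant. Indeed, Assumption \ref{a3}(i) and \eqref{db} give $r(e_i,\eta)=r(-e_i,\eta)=r(e_i,\tau_{-e_i}\eta)$. A local function invariant under a nonzero translation is constant, because the finite set of coordinates on which it depends is invariant too, hence empty.
\end{remark}

\begin{Theorem}\label{main}
Let Assumptions \ref{a1}(i), \ref{a1}(iii) and \ref{a2}--\ref{a4} hold. Then
\begin{equation}\label{law}
\bbP\big(X^{(\e)}_t=x\big)=\bbP\big(X^{(-\e)}_t=-x\big)\qquad\text{for all }t\ge0,\ x\in\bbZ^d .
\end{equation}
In particular, if also Assumption \ref{a1}(ii) holds and $\|\hat L_\e\|<\gamma$, then $v(-\e)=-v(\e)$.
\end{Theorem}

The proof is in Section \ref{p:main}. To obtain \eqref{law}, we only use that the law of the environment is invariant under spatial translations and under reversal of $[0,t]$. Note that \eqref{law} concerns one time $t$ and does not identify the laws of the trajectories, which can look very different (see \cite[Section 4]{ABF16}). Outside the perturbative regime it has the following immediate consequence.

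\begin{Corollary}\label{nonpert}
Let Assumptions \ref{a1}(i), \ref{a1}(iii) and \ref{a2}--\ref{a4} hold. If $X^{(\e)}_t/t$ converges in probability to a constant $v$, then $X^{(-\e)}_t/t$ converges in probability to $-v$.
\end{Corollary}

\section{Unperturbed rates that depend on the environment}\label{s:sharp}

This section explains why Assumption \ref{a4} has to be added to the statement in \cite{ABF16}. It is not used in the proof of Theorem \ref{main}.

\subsection{A counterexample}
We keep the perturbation of the $\e$--RW and change the unperturbed walk.

\begin{definition}[{\bf A walk of range two}]\label{example}
Let $d=1$ and let the sites flip independently at rate $1/2$, so that $\mu$ is the Bernoulli product measure of density $1/2$ and $\gamma=1$. Write $\sigma_x=2\eta(x)-1$ and $\phi_x=(1+\sigma_x\sigma_{x+1})/2\in\{0,1\}$. For $0<\delta<1/2$ and $|\e|\le\delta$, set
\[
r(\pm1,\cdot)=\delta\,(6-2\phi_0-2\phi_{\pm1}),\qquad
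r(\pm2,\cdot)=\delta\,\phi_{\pm1},\qquad
\hat r_\e(\pm1,\cdot)=\pm\e\,\sigma_0 ,
\]
all other values being zero.
\end{definition}

\begin{Proposition}\label{counter}
This model satisfies Assumptions \ref{a1}--\ref{a3} and $\|\hat L_\e\|<\gamma$. For both $\e=\delta$ and $\e=-\delta$,
\[
v(\e)=-4\delta^3+O(\delta^4)\qquad\text{as }\delta\to0 .
\]
Hence \eqref{anti} fails when $\delta$ is small.
\end{Proposition}

\subsection{Necessity of Assumption \ref{a4}}
Let $a=\sum_y y\,\alpha(y)$. Under Assumption \ref{a3} we have $j^{(\e)}=a\,\bar r_\e$, so the velocity vanishes if $a=0$. For $a\neq0$, the failure seen above is the rule.

\begin{Proposition}\label{necessary}
Let Assumption \ref{a1} hold, with $\mu$ of full support. Let $r$ be as in Assumptions \ref{a2} and \ref{a3}(i). Let $\alpha$ be antisymmetric, with $a\ne0$ and with $r(y,\cdot)>0$ whenever $\alpha(y)\ne0$. If Assumption \ref{a4} fails, there is a local function $b$ such that the perturbation $\hat r_\e(y,\eta)=\e\,\alpha(y)b(\eta)$ gives $v(-\e)\ne-v(\e)$ for all small $\e\ne0$.
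\end{Proposition}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}\label{p:main}
By \eqref{db}, $r(y)=r(-y)$. If $\hat r_\e\equiv0$, the two walks are the same symmetric walk, so we assume $\hat r_\e\not\equiv0$. Since $\sum_y\alpha(y)=0$, both walks have the constant total jump rate $\lambda=\sum_yr(y)>0$. We may thus let them jump at the rings of a Poisson clock of rate $\lambda$, independent of the environment. It suffices to prove \eqref{law} given the number $n$ of rings in $[0,t]$. We condition on this number and call the rings $T_1<\dots<T_n$.

Define matrices indexed by $\bbZ^d$, each with finitely many nonzero diagonals, by
\[
R(x,z)=r(z-x),\qquad D(x,z)=\alpha(z-x),\qquad
B_k=\operatorname{diag}\big(\bar r_\e(\tau_x\xi_{T_k})\big)_{x\in\bbZ^d}.
\]
Given the clock and the environment, the $k$-th jump of $X^{(\pm\e)}$ has transition matrix $P_k^\pm=\lambda^{-1}(R\pm B_kD)$. The matrices $R$ and $B_k$ are symmetric, $D$ is antisymmetric, and the convolutions $R$ and $D$ commute. Therefore
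\[
DP_k^+=\lambda^{-1}(R+DB_k)D=(P_k^-)^{\T}D .
\]
Using this $n$ times, we get
\begin{equation}\label{product}
D\,P_1^+\cdots P_n^+=(P_n^-\cdots P_1^-)^{\T}D .
\end{equation}

The laws of the environment and of the set of rings are invariant under $s\mapsto t-s$, so $(B_n,\dots,B_1)$ has the same law as $(B_1,\dots,B_n)$. Let $M_\pm$ be the expectation of $P_1^\pm\cdots P_n^\pm$. Averaging \eqref{product} gives
\[
DM_+=M_-^{\T}D .
\]
By translation invariance, $M_\pm(x,z)=p_\pm(z-x)$, where $p_\pm$ is the conditional law of $X_t^{(\pm\e)}$. So $D$, $M_+$ and $M_-^\T$ are convolutions with finitely supported kernels. Such convolutions multiply like Laurent polynomials in $d$ variables: they commute and have no zero divisors. As $D\ne0$, it follows that $M_+=M_-^{\T}$, that is, $p_+(x)=p_-(-x)$. This proves \eqref{law}.

In particular $\bbE[X^{(-\e)}_t]=-\bbE[X^{(\e)}_t]$, and \eqref{mean} yields $v(-\e)=-v(\e)$. \qed

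\subsection{Proof of Proposition \ref{counter}}
The rates are nonnegative, and \eqref{db} follows from $\phi_x\circ\tau_y=\phi_{x+y}$. The jumps of length two and one contribute $2\delta(\phi_1-\phi_{-1})$ and $-2\delta(\phi_1-\phi_{-1})$ to the unperturbed drift, which gives Assumption \ref{a3}(i). Also $\|\hat L_\e\|\le2\delta<1$. The remaining assumptions are immediate.

For $\e=\pm\delta$ we have $L_\e=L_{\rm env}+\delta A_\pm$, where
\[
A_\pm f=\delta^{-1}Jf\pm\sigma_0\,(f\circ\tau_1-f\circ\tau_{-1})
\]
does not depend on $\delta$. The products $\sigma_\Lambda=\prod_{x\in\Lambda}\sigma_x$, with $\Lambda$ finite, are orthonormal and span the local functions, and $L_{\rm env}\sigma_\Lambda=-|\Lambda|\sigma_\Lambda$. Define $H$ by $H1=0$ and $H\sigma_\Lambda=\sigma_\Lambda/|\Lambda|$ for $\Lambda\neq\emptyset$, and put $K_\pm=A_\pm H$. For local $f$, the stationarity relation $\mu_\e(L_\e Hf)=0$ reads
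\[
\mu_{\pm\delta}(f)=\mu(f)+\delta\,\mu_{\pm\delta}(K_\pm f).
\]
We apply it three times, starting from $f=\sigma_0$. Since $K_\pm^3\sigma_0$ is a fixed bounded function,
\begin{equation}\label{three}
\mu_{\pm\delta}(\sigma_0)=\delta\,\mu(K_\pm\sigma_0)+\delta^2\mu(K_\pm^2\sigma_0)+O(\delta^3).
\end{equation}
By \eqref{db}, $\mu(Jg)=0$ for every $g$. Translation invariance of $\mu$ then gives
\[
\mu(K_\pm f)=\mp\langle\sigma_1-\sigma_{-1},Hf\rangle=\mp\langle\sigma_1-\sigma_{-1},f\rangle .
\]
In particular $\mu(K_\pm\sigma_0)=0$. Expanding the rates, we find
\begin{align*}
K_\pm\sigma_0={}&\tfrac12\sigma_{-2}+\tfrac92\sigma_{-1}-11\sigma_0+\tfrac{13}2\sigma_1-\tfrac12\sigma_2\pm\sigma_0(\sigma_1-\sigma_{-1})\\
&+\tfrac12\sigma_{-2}\sigma_{-1}\sigma_0-\sigma_{-1}\sigma_0\sigma_1+\tfrac12\sigma_0\sigma_1\sigma_2 ,
\end{align*}
so $\mu(K_\pm^2\sigma_0)=\mp(\frac{13}2-\frac92)=\mp2$. The claim follows from \eqref{three} and $v(\pm\delta)=\pm2\delta\,\mu_{\pm\delta}(\sigma_0)$. \qed

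\subsection{Proof of Proposition \ref{necessary}}
The operator $\nabla f=\sum_y\alpha(y)f\circ\tau_y$ is bounded and skew-adjoint on $L^2(\mu)$, and $\nabla1=0$. For local $b$ and small $\e$ the rates are nonnegative, $\hat L_\e=\e b\nabla$ and $j^{(\e)}=\e ab$. By \eqref{db}, $J$ is self-adjoint and nonpositive, so $L_0=L_{\rm env}+J$ is self-adjoint with spectral gap at least $\gamma$. Let $G$ be the inverse of $-L_0$ on mean-zero functions, extended by $G1=0$. It is bounded and self-adjoint.

Since $\mu_\e$ has a density in $L^2(\mu)$, we have $\mu_\e(L_\e Gf)=0$ for all $f\in L^2(\mu)$. This says that $\mu_\e\big((1-\e b\nabla G)f\big)=\mu(f)$. Hence $v(\e)=\e a\,\mu\big((1-\e b\nabla G)^{-1}b\big)$ for small $\e$, and
\[
v(\e)+v(-\e)=2a\,\e^2\langle b,\nabla Gb\rangle+O(\e^4).
\]
It remains to find a local $b$ with $\langle b,\nabla Gb\rangle\neq0$. Suppose there is none. By density and polarization, $\nabla G+(\nabla G)^*=0$, that is, $\nabla G=G\nabla$. Then $\nabla$ commutes with $L_0$. It also commutes with $L_{\rm env}$, and therefore with $J$.

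Write $Jf=\sum_yc_y\,f\circ\tau_y$, where $c_y=r(y,\cdot)$ for $y\ne0$ and $c_0=-\sum_{y}r(y,\cdot)$. Then
\[
0=(\nabla J-J\nabla)f=\sum_w k_w\,f\circ\tau_w,\qquad
k_w=\sum_z\alpha(z)\,(c_{w-z}\circ\tau_z-c_{w-z}).
\]
For local $f$ this holds at every $\eta$, by continuity and full support. If $\eta$ has a finite nonzero number of particles, its translates are distinct, and a local $f$ can take arbitrary values on finitely many of them. So $k_w(\eta)=0$. Such $\eta$ are dense, whence $k_w\equiv0$ for all $w$.

Order $\bbZ^d$ lexicographically. Let $z\neq0$ be the largest point with $\alpha(z)\ne0$. As Assumption \ref{a4} fails, there is a largest $y$ for which $c_y$ is not constant. Only one term of $k_{y+z}$ survives, and we get $\alpha(z)(c_y\circ\tau_z-c_y)\equiv0$. As in Remark \ref{nn}, $c_y$ is then constant, a contradiction. \qed

\appendix
\section{Existence of the velocity}\label{app}

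We prove Lemma \ref{velocity} by the standard energy estimate. A bounded perturbation of the generator of a strongly continuous semigroup is again such a generator, with the same domain \cite[Theorem III.1.3]{EN}. So $L_\e$ generates a semigroup on $L^2(\mu)$. It extends $S_\e(t)$, by uniqueness for the Cauchy problem.

Let $c=\gamma-\|\hat L_\e\|>0$. For $f$ in the domain of $L_{\rm env}$, put $f_t=S_\e(t)f$ and $g_t=f_t-\mu(f_t)$. By \eqref{db}, $J$ is self-adjoint and nonpositive. Since $L_{\rm env}$, $J$ and $\hat L_\e$ vanish on constants,
\[
\frac12\frac{d}{dt}\|g_t\|^2=\langle g_t,L_\e g_t\rangle\le-c\|g_t\|^2,
\qquad
\Big|\frac d{dt}\mu(f_t)\Big|=|\mu(\hat L_\e g_t)|\le\gamma\|g_t\| .
\]
Consequently, for $s\geq t$,
\[
\|g_t\|\le e^{-ct}\|f\|,\qquad |\mu(f_s)-\mu(f_t)|\le\frac\gamma c\,e^{-ct}\|f\| ,
\]
and both bounds extend to all $f\in L^2(\mu)$ by density. Thus $\mu_\e(f):=\lim_{t\to\infty}\mu(f_t)$ is a bounded linear functional on $L^2(\mu)$. It is positive, normalized and invariant, so it is an invariant probability measure with density in $L^2(\mu)$.

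Let $\nu\ll\mu$ be any invariant probability measure, and let $f$ be continuous. Then $g_t$ is uniformly bounded and tends to $0$ in $\mu$-probability. Hence $\nu(f)-\mu(f_t)=\nu(g_t)\to0$, and $\nu=\mu_\e$. Finally, \eqref{mean} follows from $\bbE[X^{(\e)}_t]=\int_0^t\mu\big(S_\e(s)j^{(\e)}\big)\,ds$. \qed

\end{document}
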